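\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{lemm}{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\newcommand{\jac}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\statement}[2]{\par\medskip\noindent\textbf{#1} {\itshape #2}\par\medskip}
\renewcommand{\citeform}[1]{\textbf{#1}}
\begin{document}
\title[The quadratic large sieve matrix]{On the singular values of the quadratic large sieve matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large sieve for real characters bounds the norm of the matrix of Jacobi symbols $(\frac mn)$, where $m\le M$ and $n\le N$ are odd and square-free. We prove an asymptotic formula for the sum of the fourth powers of its singular values in the critical range $M\asymp N$, where Poisson summation shortens none of the variables. This determines the variance of every limiting spectral distribution, and shows that the square matrix does not behave like a matrix of random signs. The proof uses the equidistribution of the divisors of integers with many prime factors to move the sum out of the critical range.
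\end{abstract}
\maketitle

\section{Introduction}

A large sieve inequality is a bound for the largest singular value of an arithmetic matrix. The remaining singular values measure how far the harmonics in question are from being orthogonal. They are hardest to understand when the numbers of rows and columns are comparable.

The best understood example is the matrix $A=(e(an/q))$, where $n\le N$ and $a/q$ runs over the Farey fractions of order $Q$. The classical inequality is
\[
\|A\|^2\le N+Q^2-1 .
\]
For $N\asymp Q^2$, Ramar\'e \cite{R} evaluated the second moment of the eigenvalues of $A^*A$, and conjectured that they have a limiting distribution. The conjecture was proved by Boca and Radziwi\l\l\ \cite{BR}.

For real characters the corresponding matrix is
\[
J=J(M,N)=\bigg(\jac mn\bigg)_{m\le M,\ n\le N},
\]
with $m$ and $n$ odd, positive and square-free. We write $\sum^\flat$ for a sum over such integers. Heath-Brown \cite{HB} proved that
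\[
\|J\|^2\ll(MN)^\epsilon(M+N).
\]
Very recently the factor $(MN)^\epsilon$ was removed on dyadic ranges \cite[Theorem 1.1]{Q}: for $Y,Z\ge\frac12$ and any complex numbers $a_n$,
\begin{equation}\label{LS}
\sumf_{Y<m\le2Y}\bigg|\sumf_{Z<n\le2Z}a_n\jac mn\bigg|^2\ll(Y+Z)\sumf_{Z<n\le 2Z}|a_n|^2 .
\end{equation}
By duality it makes no difference whether the symbol here is $(\frac mn)$ or $(\frac nm)$.

The trace of $J^*J$ merely counts coprime pairs. The first moment which sees the signs of the entries is
\begin{equation}\label{T}
T(M,N)=\operatorname{tr}\,(J^*J)^2=\sumf_{m_1,m_2\le M}\ \sumf_{n_1,n_2\le N}\jac{m_1m_2}{n_1n_2}.
\end{equation}
When $M\asymp N$, it follows from \eqref{LS} and from the terms $m_1=m_2$ that $T(M,N)\asymp N^3$. As far as we know, no asymptotic formula has been obtained.

The simpler sum of $(\frac mn)$ over all odd $m\le M$ and $n\le N$ was evaluated in this range by Conrey, Farmer and Soundararajan \cite{CFS}, by Poisson summation. In \eqref{T}, however, each variable has length about $N$ and is summed against a character of conductor about $N^2$, so the dual sum is as long as the original. The same difficulty arises in the second moment of quadratic twists of a modular $L$-function \cite{Li}, \cite{WZ}, and in the fourth moment of quadratic Dirichlet $L$-functions \cite{SS}. In those works it is enough to bound the self-dual range, because the main term is larger by a power of a logarithm. In \eqref{T} the self-dual range is the whole sum, and it has to be evaluated. Over function fields, sums of this shape belong to the affine root system $\widetilde A_3$ and have been studied by Whitehead \cite{Wh}.

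Our starting point is that the summand in \eqref{T} depends on $m_1$ and $m_2$ only through their product. A product of two typical integers has about $(\log N)^{\log 4}$ divisors. Since $\log 4>1$, these are spread evenly on the logarithmic scale, so such a product has nearly as many slightly unbalanced factorizations as balanced ones. Once the lengths are unbalanced, Poisson summation can be used. To make this precise we use Hooley's function $\Delta$ \cite{Ho}, together with ideas of Maier and Tenenbaum \cite{MT} and Hall and Tenenbaum \cite{HT}. Cancellation in localized divisor sums has also been studied by de la Bret\`eche and Tenenbaum \cite{BT}.

\section{Statement of results}

\subsection{The Jacobi matrix.}

Put
\begin{gather*}
\mathfrak a=\frac18\prod_{p>2}\Big(1-\frac1p\Big)^3\Big(1+\frac3p+\frac1{p^2}\Big),\\
\gamma(s)=(2\pi)^{s-1}\Gamma(1-s)\Big(\cos\frac{\pi s}2+\sin\frac{\pi s}2\Big),
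\end{gather*}
and, for $\frac12<\Re s<1$,
\[
A(s)=\frac1{16}\prod_{p>2}\Big(1-\frac1p\Big)^3\bigg(1+\frac3p-\Big(1+\frac1p\Big)\big(p^{-2s}+p^{2s-3}\big)\bigg).
\]
For $\alpha>0$ we define, by an absolutely convergent integral,
\begin{equation}\label{E}
E(\alpha)=\frac1{2\pi i}\int_{(3/4)}\gamma(s)\zeta(2-2s)A(s)\frac{\alpha^{2s-3/2}}{s^2(\frac32-s)^2}\,ds .
\end{equation}

\statement{Theorem J1}{As $N\to\infty$, uniformly for $M/N$ in a compact subset of $(0,\infty)$,
\[
T(M,N)=\mathfrak aMN(M+N)+(MN)^{3/2}E(M/N)+o(N^3).
\]}

If the non-zero entries of $J$ are replaced by independent random signs, then only the terms with $m_1=m_2$ or $n_1=n_2$ survive on average, and they give $\mathfrak aMN(M+N)+o(N^3)$. Thus $E$ measures the departure from the random model.

\statement{Theorem J2}{We have $E(1)<0$. Moreover $E(\alpha)=o(\min(\alpha,1/\alpha)^{1/2})$ as $\alpha\to0$ or $\alpha\to\infty$.}

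So the columns of the square matrix are, in mean square, closer to orthogonal than random ones. In terms of the spectrum we obtain the analogue of Ramar\'e's theorem.

\statement{Theorem J3}{Let $N\to\infty$ with $M/N\to\alpha\in(0,\infty)$. The empirical distributions of the eigenvalues of $M^{-1}J^*J$ are tight, and each of their limit points has first and second moments
\[
\frac{\pi^2}{16}\prod_{p>2}\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big)\qquad\text{and}\qquad\frac{\pi^2}4\bigg(\mathfrak a\Big(1+\frac1\alpha\Big)+\frac{E(\alpha)}{\sqrt\alpha}\bigg).
\]}

We do not prove that there is only one limit point. In the higher moments no two variables occur only through their product, and our method does not apply.

\subsection{Sums over products.}

Theorem J1 rests on two results which do not mention characters. Let $X$ be large and $\LL=\log X$. We call a non-negative function $b$ on the odd positive integers \emph{admissible} if
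\begin{equation}\label{A1}
\sumf_{Y<k\le2Y}b(dk)\ll(Y+X)X
\end{equation}
for all odd $d$ and all $Y\ge\frac12$, and
\begin{equation}\label{A2}
b(r^2k)\ll k^{1/2}X^{8/5}
\end{equation}
for all odd $r\le X^2$ and all odd square-free $k$. Throughout, $w$ is a fixed non-negative smooth function with compact support in $(0,\infty)$. Implied constants may depend on $w$ and on the constants in \eqref{A1} and \eqref{A2}. Set
\[
H(Y_1,Y_2)=\sumf_{m_1,m_2}w\Big(\frac{m_1}{Y_1}\Big)w\Big(\frac{m_2}{Y_2}\Big)b(m_1m_2).
\]

\statement{Theorem P1}{There is an absolute constant $\delta\in(0,\frac1{10})$ with the following property. If $b$ is admissible, $0<Y_1,Y_2,Y_1',Y_2'\le X\LL^\delta$ and $Y_1Y_2=Y_1'Y_2'$, then
\[
H(Y_1,Y_2)=H(Y_1',Y_2')+O(X^3\LL^{-\delta}).
\]}

This allows us to improve on \eqref{A1} when both variables are shorter than $X$.

\statement{Theorem P2}{If $b$ is admissible, $\frac12\le Y_1\le X$ and $Y_2\ge\frac12$, then
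\[
\sumf_{Y_1<m_1\le2Y_1}\ \sumf_{Y_2<m_2\le2Y_2}b(m_1m_2)\ll Y_1Y_2X+\LL^{-\delta/4}X^{9/4}Y_2^{3/4}.
\]}

Theorems P1 and P2 are proved in Section 3, and are applied to the Jacobi matrix in Section 4.

\section{Sums over products}

\subsection{Proof of Theorem P1.}

We need four lemmas. Let $\tau$ be the divisor function and let
\[
\Delta(a)=\max_u\#\{d\mid a:\ u<\log d\le u+1\}.
\]
For $2\le\lambda\le\LL$ put $h=\lceil\log\lambda/\log2\rceil$, and let $\mathcal A(\lambda)$ be the set of products $p_1\cdots p_h$ of primes with
\[
X\ge p_1>\dots>p_h,\qquad\log p_i\ge2^{-i}\lambda\quad(1\le i\le h).
\]
The first lemma is proved by counting vertices of a cube in subspaces, a device used in \cite{FGK}.

\begin{lemm}\label{L1}
For every integer $q\ge2$,
\[
\sum_{a\in\mathcal A(\lambda)}\frac{\Delta(a)^q}a\ll_q\LL^3 .
\]
\end{lemm}
\begin{proof}
A $q$-tuple of divisors of $a=p_1\cdots p_h$ corresponds to vectors $v_1,\dots,v_h\in\{0,1\}^q$, where $v_i$ records which of the divisors are multiples of $p_i$. Let $V$ be the quotient of $\mathbb R^q$ by the line through $(1,\dots,1)$. Then $\Delta(a)^q$ is at most the number of choices of the $v_i$ for which $\sum v_i\log p_i$ lies in a fixed bounded subset of $V$.

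Let $i_1<\dots<i_s$, with $0\le s\le q-1$, be the indices $i$ for which $v_i$ is not in the span of its predecessors in $V$. A subspace of $\mathbb R^q$ of dimension $\rho$ contains at most $2^\rho$ points of $\{0,1\}^q$. Hence the number of sequences $(v_i)$ with given $i_1,\dots,i_s$ is
\[
\ll_q2^h\prod_{j\le s}2^{h-i_j}.
\]
Fix such a sequence, and fix the primes other than the $p_{i_j}$. By linear independence each $\log p_{i_j}$ is confined to an interval of length $O_q(1)$, so the sum of $1/p_{i_j}$ is $\ll_q2^{i_j}/\lambda$. The sum over the other primes is at most $\prod_{p\le X}(1+1/p)\ll\LL$. As $2^h\le2\lambda$, the total is $\ll_q(h+1)^{q-1}\lambda\LL\ll_q\LL^3$.
\end{proof}

Let $\mathcal C$ be the set of products of $h_0=\lfloor\frac1{30}\log\LL\rfloor$ distinct primes satisfying $\LL^{1/50}<\log p\le\LL^{1/25}$. For square-free $a$ write
\[
\nu_a(t)=\frac1{\tau(a)}\sum_{d\mid a}d^{it}=\prod_{p\mid a}\frac{1+p^{it}}2 .
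\]

\begin{lemm}\label{L2}
There is an absolute constant $c\in(0,\frac1{100})$ such that the sum of $1/a$ over those $a\in\mathcal C$ for which
\begin{equation}\label{badC}
\max_{\LL^{-1/100}\le|t|\le\LL^{1/100}}|\nu_a(t)|>\LL^{-c}
\end{equation}
is $O(\LL^{-300})$.
\end{lemm}
\begin{proof}
Let $\theta>0$ be small and fixed, and let $\|\cdot\|$ denote the distance to the nearest integer. Suppose that $|\nu_a(t)|>(\cos\pi\theta)^{h_0/2}$ for some $t$ in the stated range. Then at least $n=\lceil h_0/2\rceil$ prime factors of $a$ have $\|t\log p/2\pi\|\le\theta$. They therefore have $\|t'\log p/2\pi\|\le2\theta$, where $t'$ is a nearest multiple of $1/\LL$ to $t$.

For a given $t'$, this confines $\log p$ to intervals of length $8\pi\theta/|t'|$ centred at the points $2\pi l/|t'|$, $1\le l\le\LL$. Since $\log p>\LL^{1/50}$, the Brun--Titchmarsh inequality shows that the $l$-th interval contributes $O(\theta/l)$ to $\sum1/p$. The total is at most $C\theta\log\LL$, with $C$ absolute. There are $O(\LL^2)$ values of $t'$, so the sum of $1/a$ over these $a$ is
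\[
\ll\LL^2\,\frac{(C\theta\log\LL)^n}{n!}\prod_{p\le X}\Big(1+\frac1p\Big)\ll\LL^3(200C\theta)^n .
\]
This is $O(\LL^{-300})$ if $\theta$ is small enough. We take $c=-\frac1{61}\log\cos\pi\theta$.
\end{proof}

We now fix $\eta\in(0,c/6]$ such that $1/\eta$ is a multiple of $50$, and define sets of primes
\[
I_j=\{p:\ \LL^{(j-1)\eta}<\log p\le\LL^{j\eta}\}\qquad(2\le j\le1/\eta-1).
\]
Let $\mathcal B$ consist of the odd integers $a\le X^{1/2}$ which either lie in $\mathcal A(\LL^{1-2\eta})\cup\mathcal A(\LL^{1/5-\eta})$ and have $\Delta(a)>\LL^\eta$, or lie in $\mathcal C$ and satisfy \eqref{badC}. By Lemma \ref{L1} with $q=303/\eta$, and Lemma \ref{L2},
\begin{equation}\label{B}
\sum_{a\in\mathcal B}\frac1a\ll\LL^{-300}.
\end{equation}

\begin{lemm}\label{L3}
Let $k$ be square-free, with no divisor in $\mathcal B$ and with at least $1.9\eta\log\LL$ prime factors in each $I_j$. Let $\phi$ be a smooth function, supported on an interval of length $O(1)$, with $\phi^{(i)}\ll1$ for $0\le i\le4$. Let $\psi(u)=\phi(u)-\phi(u+U)$, where $U\ll\log\LL$. Then
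\[
\sum_{d\mid k}\psi(\log d)\ll\tau(k)\LL^{-1-\eta}.
\]
\end{lemm}
\begin{proof}
We first select three divisors of $k$. Let $j=1/\eta-1$ or $j=1/(5\eta)$, and put $\lambda=\LL^{(j-1)\eta}$. List the prime factors of $k$ with $\log p\le\LL^{j\eta}$ in decreasing order. Counting down through $I_j,I_{j-1},\dots$, we find for $i\le\lceil\log\lambda/\log2\rceil$ that
\[
\log p_i>\lambda e^{-(i-1)/1.9}\ge\max(2^{-i}\lambda,\lambda^{0.24}).
\]
Hence $k$ has a divisor $a_1\in\mathcal A(\LL^{1-2\eta})$ whose primes satisfy $\LL^{1/5}<\log p\le\LL^{1-\eta}$, and a divisor $a_2\in\mathcal A(\LL^{1/5-\eta})$ whose primes satisfy $\LL^{1/25}<\log p\le\LL^{1/5}$. As $1.9/50>1/30$, it also has a divisor $a_3\in\mathcal C$. These are pairwise coprime and at most $X^{1/2}$, and none of them is in $\mathcal B$. In particular
\begin{equation}\label{conc}
\frac{\Delta(a_1)}{\tau(a_1)}\le\LL^{-1+3\eta},\qquad\frac{\Delta(a_2)}{\tau(a_2)}\le\LL^{-1/5+2\eta}.
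\end{equation}

Put
\[
F(u)=\frac1{\tau(a_2a_3)}\sum_{d\mid a_2a_3}\psi(u+\log d).
\]
The maximum of $|F|$ on a unit interval is at most the integral of $|F|+|F'|$ over that interval. So, summing first over the divisors of $a_1$,
\begin{equation}\label{split}
\frac1{\tau(k)}\bigg|\sum_{d\mid k}\psi(\log d)\bigg|\le\frac{\Delta(a_1)}{\tau(a_1)}\big(\|F\|_1+\|F'\|_1\big).
\end{equation}
The Fourier transform of $\psi$ satisfies $\widehat\psi(t)\ll|t|(1+t^4)^{-1}\log\LL$. Since \eqref{badC} fails for $a_3$, and $c<\frac1{100}$, we have for all real $t$
\[
(1+t^2)|\widehat\psi(t)\nu_{a_3}(t)|^2\ll\frac{\LL^{-2c}(\log\LL)^2}{1+t^2}.
\]
Also
\[
\int_{-\infty}^\infty\frac{|\nu_{a_2}(t)|^2}{1+t^2}\,dt=\frac\pi{\tau(a_2)^2}\sum_{d,d'\mid a_2}e^{-|\log(d/d')|}\ll\frac{\Delta(a_2)}{\tau(a_2)}.
\]
The function $F$ is supported on an interval of length $O(\LL^{1/5}\log\LL)$. Cauchy's inequality, Plancherel's formula and \eqref{conc} thus give
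\[
\|F\|_1+\|F'\|_1\ll\LL^{\eta-c}(\log\LL)^{3/2}.
\]
The right side of \eqref{split} is therefore $O(\LL^{-1+5\eta-c})$, and $c\ge6\eta$.
\end{proof}

\begin{lemm}\label{L4}
Let $b$ be admissible. For odd $r$ and $\frac12\le K\le X^3$,
\begin{align}
\sumf_{K<k\le2K}\tau(k)b(r^2k)&\ll(K\LL+K^{1/2}X)X,\label{m1}\\
\sumf_{K<k\le2K}\tau(k)^2b(r^2k)&\ll\LL^{256}(K+K^{1/4}X)X.\label{m2}
\end{align}
Moreover, for $R\ge1$,
\begin{equation}\label{m3}
\sumf_{r>R}\tau(r)\sumf_{k\le X^2\LL/r^2}\tau(k)b(r^2k)\ll X^3\LL^{257}R^{-1/2}+X^{2.96}.
\end{equation}
\end{lemm}
\begin{proof}
For \eqref{m1}, bound $\tau(k)$ by twice the number of divisors $d\le\sqrt k$, and apply \eqref{A1} to $k/d$. For \eqref{m2}, let $d$ be the product of the $\lfloor\omega(k)/4\rfloor$ smallest prime factors of $k$, where $\omega$ counts prime factors. Then $d\le k^{1/4}$ and $\tau(k)^2\le64\cdot256^{\omega(d)}$, so the sum is
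\[
\ll\sumf_{d\le(2K)^{1/4}}256^{\omega(d)}\Big(\frac Kd+X\Big)X,
\]
which gives the claim. In \eqref{m3}, the terms $r\le X^{9/10}$ are acceptable by \eqref{m2}. By \eqref{A2} the others contribute
\[
\ll X^{8/5+\epsilon}\sum_{r>X^{9/10}}(X/r)^3\ll X^{2.8+\epsilon}.\qedhere
\]
\end{proof}

We turn to the theorem, with $\delta=\eta/6000$. By \eqref{A1}, the terms of $H(Y_1,Y_2)$ with $m_1$ in a given set $\mathcal S$ contribute
\begin{equation}\label{row}
\ll|\mathcal S|(Y_2+X)X,
\end{equation}
and likewise with the indices interchanged. Put $Q=Y_1Y_2$. If $Q\le X^2\LL^{-2}$, then each of the two sums has a variable of length $O(X/\LL)$, and both are $O(X^3\LL^{\delta-1})$. We may therefore assume that $Q>X^2\LL^{-2}$, so that all four lengths exceed $X\LL^{-3}$.

Write $r=(m_1,m_2)$, $m_1=rd$ and $m_2=rk/d$. Then
\begin{equation}\label{diff}
H(Y_1,Y_2)-H(Y_1',Y_2')=\sumf_r\ \sumf_{\substack{k\asymp Q/r^2\\(k,r)=1}}b(r^2k)\sum_{d\mid k}\psi(\log d),
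\end{equation}
where $\psi$ is as in Lemma \ref{L3}, with
\[
\phi(u)=w\Big(\frac{re^u}{Y_1}\Big)w\Big(\frac{rke^{-u}}{Y_2}\Big),\qquad U=\log\frac{Y_1}{Y_1'}.
\]
By \eqref{m3} the terms $r>\LL^{600}$ contribute $O(X^3\LL^{-1})$. Suppose from now on that $r\le\LL^{600}$.

Call an integer \emph{typical} if it has at least $0.96\eta\log\LL$ prime factors in each $I_j$. Let $\omega_j(m)$ count the prime factors of $m$ in $I_j$. The standard upper bound for non-negative multiplicative functions \cite[Chapter 0]{HT} gives
\[
\sum_{m\le Y}0.96^{\omega_j(m)}\ll Y\LL^{-0.04\eta}\qquad(Y\ge X^{1/2}).
\]
Since $0.04+0.96\log0.96>\frac1{2000}$, there are $O(Y\LL^{-\eta/2000})$ atypical integers up to $Y$.

Consider first those $(r,k)$ for which every factorization $r^2k=m_1m_2$ occurring in either sum has an atypical factor. By \eqref{row} they contribute
\[
\ll X^3\LL^{2\delta-\eta/2000}=X^3\LL^{-\delta}
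\]
to \eqref{diff}. For all other $(r,k)$, the integer $k$ has at least $1.9\eta\log\LL$ prime factors in each $I_j$, because these primes are too large to divide $r$.

Next consider the $k$ which have a divisor in $\mathcal B$. Here $K=Q/r^2\ge X^{3/2}$, so by \eqref{A1} and \eqref{B} the sum of $b(r^2k)$ over these $k$ is $O(KX\LL^{-300})$. By \eqref{m2} and Cauchy's inequality, the sum of $\tau(k)b(r^2k)$ is $O(KX\LL^{-22})$. This is acceptable when summed over $r$.

Lemma \ref{L3} applies to all the remaining $k$. By \eqref{m1} they contribute
\[
\ll\LL^{-1-\eta}\sum_{r\le\LL^{600}}\Big(\frac{Q\LL}{r^2}+\frac{Q^{1/2}X}r\Big)X\ll X^3\LL^{2\delta-\eta},
\]
and Theorem P1 is proved.

\subsection{Proof of Theorem P2.}

Choose $w\ge1$ on $[1,2]$, so that it suffices to bound $H(Y_1,Y_2)$. If $Y_2>X$, the result follows from \eqref{row}. Otherwise Theorem P1 and \eqref{row} give
\[
H(Y_1,Y_2)=H(Y_1Y_2/X,X)+O(X^3\LL^{-\delta})\ll Y_1Y_2X+X^3\LL^{-\delta}.
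\]
On the other hand $H(Y_1,Y_2)\ll Y_2X^2$, by \eqref{row} with the indices interchanged. It remains to note that
\[
\min(X^3\LL^{-\delta},Y_2X^2)\le(X^3\LL^{-\delta})^{1/4}(Y_2X^2)^{3/4}.
\]

\section{The Jacobi matrix}

\subsection{Proof of Theorem J1.}

We begin with two families of admissible functions.

\begin{lemm}\label{L5}
Let $1\le Z\ll X$, and let $u\le X^{10}$ be a positive integer.

\emph{(i)} Let $t$ be real, and let $D=D_0j^2$ with integers $0<|D_0|\le X^{1/100}$ and $1\le j\le X^{10}$. Put
\[
C(h)=\sumf_{(n,u)=1}w\Big(\frac nZ\Big)n^{it}\jac{Dh}n .
\]
The function equal to $X|C(h)|^2/(Z(1+|t|))$ when $Dh$ is not a square, and to $0$ otherwise, is admissible.

\emph{(ii)} Let $c_k\ll(1+|k|/X\LL)^{-2}$, and put
\[
S(h)=\sumf_{(m,u)=1}w\Big(\frac mZ\Big)\jac mh,\qquad S'(h)=\sum_{k\ne0}c_k\jac kh .
\]
The function equal to $\LL^{-2}|S(h)S'(h)|$ when $h$ is not a square, and to $0$ otherwise, is admissible. Consequently
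\begin{equation}\label{gcd}
\sumf_{\substack{n_1,n_2\ll X,\ n_1\ne n_2\\(n_1,n_2)>R}}\tau((n_1,n_2))\,|S(n_1n_2)S'(n_1n_2)|\ll\frac{X^3\LL^{259}}{R^{1/2}}+X^{2.97}.
\end{equation}
\end{lemm}
\begin{proof}
In (i), condition \eqref{A1} is immediate from \eqref{LS}. In (ii), write the variable of $S'$ as $\varepsilon k_0j^2$, with $\varepsilon\in\{\pm1,\pm2\}$ and $k_0$ odd and square-free. We apply \eqref{LS} for each $\varepsilon$, each $j$ and each dyadic range of $k_0$, and add the results by Minkowski's inequality. This gives
\[
\bigg(\sumf_{Y<k\le2Y}|S'(dk)|^2\bigg)^{1/2}\ll\big((Y+X\LL)X\LL\big)^{1/2}\sum_{j^2\le X\LL}\frac1j\ll\LL^2\big((Y+X)X\big)^{1/2}.
\]
The same bound holds for $S$ without the factor $\LL^2$, and \eqref{A1} follows.

Condition \eqref{A2} is trivial for $k>X$. For $k\le X$, the sums $C(r^2k)$ and $S(r^2k)$ involve non-principal characters, to the moduli $4|D_0|k$ and $k$ respectively. We remove the coprimality and square-free conditions by M\"obius inversion and apply the P\'olya--Vinogradov inequality, obtaining
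\[
C(r^2k)\ll(1+|t|)(|D_0|k)^{1/2}X^{1/2+\epsilon},\qquad S(r^2k)\ll k^{1/2}X^{1/2+\epsilon}.
\]
Together with the trivial bounds $C\ll Z$ and $S'\ll X\LL$, these give \eqref{A2}. Finally \eqref{gcd} follows from \eqref{m3}.
\end{proof}

We shall also count triples of odd square-free integers subject to coprimality conditions, with smooth weights. In each case, all but finitely many primes $p$ exclude only triples in which $p^2$ divides one coordinate or $p$ divides two. The primes $p>z$ thus exclude a proportion $O(1/z)$. So the count is asymptotic to the integral of the weight times the product of the local densities.

Take $X=N$ and $\alpha=M/N$. By compactness we may assume that $\alpha$ converges. Let $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}dx$, and put
\begin{gather*}
B(h)=\sumf_nw\Big(\frac nN\Big)\jac hn,\\
T_w(Y_1,Y_2)=\sumf_{m_1,m_2}w\Big(\frac{m_1}{Y_1}\Big)w\Big(\frac{m_2}{Y_2}\Big)B(m_1m_2)^2 .
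\end{gather*}
We first show that
\begin{equation}\label{smooth}
T_w(M,M)=\mathfrak ac_wMN(M+N)+I(A;\tfrac34)+o(X^3),
\end{equation}
where $c_w=\widetilde w(1)^2\int_0^\infty w(x)^2dx$ and
\[
I(A;\sigma)=\frac1{2\pi i}\int_{(\sigma)}\gamma(s)\zeta(2-2s)A(s)\widetilde w(s)^2\widetilde w(\tfrac32-s)^2M^{2s}N^{3-2s}\,ds .
\]

\subsubsection{Unbalancing the lengths.}

The odd square-free triples $(m,n_1,n_2)$ with $(m,n_1n_2)=1$ have density $\mathfrak a$. So the terms $m_1=m_2$ of $T_w(M,M)$ give $\mathfrak ac_wMN^2+o(X^3)$. In all other terms $m_1m_2$ is not a square. Set
\[
L=\LL^{\delta/4},\qquad M_1=M/L,\qquad M_2=ML .
\]
There are no terms with $m_1=m_2$ in $T_w(M_1,M_2)$, so Lemma \ref{L5}(i) and Theorem P1 give
\begin{equation}\label{s1}
T_w(M,M)=\mathfrak ac_wMN^2+T_w(M_1,M_2)+o(X^3).
\end{equation}

Fix a large number $P$. Let $f$ be the indicator function of the odd integers not divisible by $p^2$ for any $p\le P$. Let $T_P$ be the sum $T_w(M_1,M_2)$ with the condition on $m_2$ relaxed to $f(m_2)=1$. The new terms have $m_2=kj^2$, where $k$ is odd and square-free, $j>1$, and $j$ has no prime factor up to $P$.

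By Lemma \ref{L5}(i) with $D=j^2$, and Theorem P2, the new terms with $k\ne m_1$ contribute
\[
\ll\sum_{j>P}\bigg(\frac{X^3}{j^2}+\frac{X^{9/4}}L\Big(\frac{XL}{j^2}\Big)^{3/4}\bigg)\ll\frac{X^3}P+\frac{X^3}{L^{1/4}}.
\]
If $k=m_1$ then $j\asymp L$. For large $X$ there are $O(L/\log P)$ such $j$, and each contributes $O(M_1N^2)$. Hence
\begin{equation}\label{s2}
T_w(M_1,M_2)=T_P+O(X^3/\log P)+o(X^3),
\end{equation}
with an $O$-constant independent of $P$. In the next three steps, implied constants may depend on $P$.

\subsubsection{Poisson summation.}

Opening the square, we have
\[
T_P=\sumf_{n_1,n_2}w\Big(\frac{n_1}N\Big)w\Big(\frac{n_2}N\Big)\sumf_{m}w\Big(\frac m{M_1}\Big)\jac m{n_1n_2}\sum_{m'}f(m')w\Big(\frac{m'}{M_2}\Big)\jac{m'}{n_1n_2}.
\]
The terms $n_1=n_2$ give $\mathfrak a_Pc_wM^2N+o(X^3)$, where $\mathfrak a_P\to\mathfrak a$ as $P\to\infty$. By \eqref{gcd}, the terms with $n_1\ne n_2$ and $(n_1,n_2)>R=\LL^{600}$ give $o(X^3)$.

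In the remaining terms write $r=(n_1,n_2)$, $n_i=rl_i$ and $q=l_1l_2$. Then $q>1$, and $(\frac\cdot q)$ is primitive. The conditions $f(m')=1$ and $(m',r)=1$ are detected by $\sum_{e\mid m'}\mu(e_1)\mu(e_2)$, where
\[
e=e_1e_2^2,\qquad e_1\mid2r,\qquad e_2\ \Big|\prod_{2<p\le P,\ p\nmid r}p .
\]
There are $O(\tau(r))$ values of $e$, and all are $O(r)$. We use Poisson summation in the form given by Soundararajan \cite{So}, namely
\[
\sum_{m'}\jac{m'}qw\Big(\frac{em'}{M_2}\Big)=\frac{M_2}{e\sqrt q}\sum_{k\ne0}\jac kqW\Big(\frac{kM_2}{eq}\Big),
\]
where $W$ is the Schwartz function
\[
W(y)=\int_0^\infty w(x)(\cos2\pi xy+\sin2\pi xy)\,dx .
\]
The terms under consideration therefore equal
\begin{equation}\label{dual}
\sumf_{r\le R}\sum_e\mu(e_1)\mu(e_2)\frac{M_2r}{eN}\,U(r,e),
\end{equation}
where
\[
U(r,e)=\sumf_{\substack{(l_1l_2,r)=1\\(l_1,l_2)=1}}\ \sumf_{(m,r)=1}\ \sum_{k\ne0}\jac{ekm}{l_1l_2}w\Big(\frac m{M_1}\Big)V\Big(\frac kK;\frac{rl_1}N,\frac{rl_2}N\Big)
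\]
and
\[
K=\frac{eN^2}{r^2M_2}\asymp\frac{eX}{r^2L},\qquad V(\xi;y_1,y_2)=\frac{w(y_1)w(y_2)}{\sqrt{y_1y_2}}W\Big(\frac\xi{y_1y_2}\Big).
\]
Inserting a redundant smooth cut-off in $y_1y_2$ and applying Mellin inversion, we can write
\begin{equation}\label{sep}
V(\xi;y_1,y_2)=w(y_1)w(y_2)\int_{-\infty}^\infty\Phi(\xi,t)(y_1y_2)^{it}\,dt,
\end{equation}
with $\Phi(\xi,t)\ll(1+|\xi|)^{-10}(1+|t|)^{-10}$.

Let $G=\LL^{3000}$. In $U(r,e)$ we replace the condition $(l_1,l_2)=1$ by the weight
\begin{equation}\label{kappa}
\sum_{g\mid(l_1,l_2),\ g\le G}\mu(g).
\end{equation}
This changes only the terms with $(l_1,l_2)>G$. By \eqref{sep} and \eqref{gcd}, those with $l_1\ne l_2$ alter \eqref{dual} by
\[
\ll\sum_{r\le R}\tau(r)Lr\cdot X^3\LL^{259-1500}=o(X^3).
\]
Trivially, those with $l_1=l_2$ alter it by
\[
\ll\sum_{r\le R}\sum_e\frac{M_2r}{eN}\cdot\frac{N\log G}r\cdot M_1K\ll\frac{X^3\log\LL}L=o(X^3).
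\]
We now separate the terms according to whether $ekm$ is a square.

\subsubsection{Contribution from the non-squares.}

The terms $|k|>X^2$ are negligible. In the others write $k=\varepsilon k_0j^2$ as in the proof of Lemma \ref{L5}, and fix $r,e,g,t,\varepsilon$ and $j$. By \eqref{sep} and \eqref{kappa}, the sum over $l_1,l_2$ has modulus at most $|C(k_0m)|^2$. Here $C$ is as in Lemma \ref{L5}(i), with
\[
Z=N/rg,\qquad u=rg,\qquad D=\varepsilon e_1(e_2j)^2 .
\]
We apply Theorem P2 to the sums over $m$ and $Y<k_0\le2Y$. We then sum over $\varepsilon$, $j$ and dyadic $Y$ against the weight $(1+Yj^2/K)^{-10}$, and integrate over $t$. For given $r,e,g$, the contribution to \eqref{dual} is thus
\[
\ll\frac{Lr}e\cdot\frac1{rg}\Big(M_1KX+\frac{X^{9/4}K^{3/4}}L\Big)\ll\frac{X^3}{L^{3/4}r^{3/2}g}.
\]
The total is $O(X^3L^{-3/4}\log\LL)=o(X^3)$.

\subsubsection{Contribution from the squares.}

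Since $e_1m$ is square-free, $ekm$ is a square exactly when $k=e_1mj^2$ with $j\ge1$. In this case
\[
\frac kK=\frac m{M_1}\Big(\frac{\alpha jr}{e_2}\Big)^2 .
\]
As $e_2$ is bounded and $W$ decays rapidly, the terms with given $r,e,j,g$ contribute $O(X^3g^{-2}(jr)^{-5})$ to \eqref{dual}. We may therefore extend \eqref{kappa} to all $g$, which restores the condition $(l_1,l_2)=1$. We may also let $X\to\infty$ with $r,e,j$ fixed.

Let $\rho(r,e_2j)$ be the density of the odd square-free triples $(m,n_1,n_2)$ with
\[
(n_1,n_2)=r,\qquad(m,n_1n_2)=1,\qquad(e_2j,n_1n_2/r^2)=1 .
\]
Up to $o(X^3)$, the contribution of the squares is
\[
M^2N\sum_{r,e,j}\mu(e_1)\mu(e_2)\frac re\rho(r,e_2j)\iiint w(x)V\Big(x\Big(\frac{\alpha jr}{e_2}\Big)^2;y_1,y_2\Big)\,dx\,dy_1\,dy_2 .
\]
For $y>0$ we have
\[
W(y)=\frac1{2\pi i}\int_{(1/4)}\gamma(s)\widetilde w(s)y^{s-1}\,ds,
\]
so the above expression equals
\[
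\frac1{2\pi i}\int_{(1/4)}\gamma(s)Z_P(s)\widetilde w(s)^2\widetilde w(\tfrac32-s)^2M^{2s}N^{3-2s}\,ds,
\]
where
\[
Z_P(s)=\sum_{r,e,j}\frac{\mu(e_1)}{e_1}\frac{\mu(e_2)}{e_2^{2s}}\,r^{2s-1}j^{2s-2}\rho(r,e_2j).
\]

This series converges absolutely on $\Re s=\frac14$, and is an Euler product. Write $y_p=p^{2s-2}$, and let $x_p=p^{-2s}$ for $p\le P$ and $x_p=0$ for $p>P$. The factor at $2$ is $\frac18\cdot\frac12(1-y_2)^{-1}$. For odd $p$ the factor is
\[
\Big(1-\frac1p\Big)^3\bigg[\Big(1+\frac1p\Big)\frac{1-x_p}{1-y_p}+\frac2p+\frac{y_p}p\cdot\frac{1-1/p}{1-y_p}\bigg],
\]
where the three terms correspond to $p$ dividing neither, one or both of $n_1,n_2$. Hence $Z_P(s)=\zeta(2-2s)A_P(s)$, with
\[
A_P(s)=\frac1{16}\prod_{p>2}\Big(1-\frac1p\Big)^3\bigg(1+\frac3p-\Big(1+\frac1p\Big)\big(x_p+p^{2s-3}\big)\bigg).
\]
We have shown that
\begin{equation}\label{s3}
T_P=\mathfrak a_Pc_wM^2N+I(A_P;\tfrac14)+o(X^3).
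\end{equation}

\subsubsection{Completion of the proof.}

The function $A_P$ is holomorphic and bounded on $\frac14\le\Re s\le\frac34$. We move the line of integration to $\Re s=\frac34$. The pole at $s=\frac12$ contributes $O(X^3/\log P)$, since $A_P(\frac12)\ll\prod_{p\le P}(1-1/p)$. On the new line $A_P\to A$ uniformly as $P\to\infty$. Combining \eqref{s1}, \eqref{s2} and \eqref{s3}, and letting first $X$ and then $P$ tend to infinity, we obtain \eqref{smooth}.

It remains to remove the weights. Let $\|\cdot\|_p$ now denote the Schatten norm, so that $T(M,N)=\|J\|_4^4$. Let $J_{ij}$, for $i,j\ge0$, be the block of $J$ with
\[
2^{-i-1}M<m\le2^{-i}M,\qquad2^{-j-1}N<n\le2^{-j}N .
\]
By \eqref{LS}, any submatrix $J'$ of $J_{ij}$ has operator norm $O(X^{1/2})$. So if $J'$ has $\kappa X^2$ entries, then
\begin{equation}\label{block}
\|J'\|_p^p\le\|J'\|^{p-2}\|J'\|_2^2\ll\kappa X^{p/2+1}\qquad(p=4,6).
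\end{equation}

Let $v$ be smooth, supported in $(0,1)$, equal to $1$ on $[\epsilon,1-\epsilon]$ and monotonic on either side of that interval. Take $w=v^2$. Then $T_w(M,M)=\|J_v\|_4^4$, where $J_v$ has entries $v(m/M)(\frac mn)v(n/N)$. Multiplying rows or columns by numbers in $[0,1]$ does not increase a Schatten norm. So \eqref{block} and the triangle inequality give
\[
\|J-J_v\|_4\ll X^{3/4}\sum_{i,j\ge0}\big(\min(\epsilon,2^{-i})2^{-j}\big)^{1/4}\ll\epsilon^{1/5}X^{3/4},
\]
with a constant independent of $v$. As $\epsilon\to0$ we have $c_w\to1$. On $\Re s=\frac34$ we also have $\widetilde w(s)\to1/s$ and $|\widetilde w(s)|\le2/|s|$. Theorem J1 now follows from \eqref{smooth} by dominated convergence.

\subsection{Proof of Theorem J2.}

Put $F(s)=\gamma(s)\zeta(2-2s)$. The Euler product of $A(s)\zeta(2s)\zeta(3-2s)$ converges absolutely in a neighbourhood of the strip $\frac12\le\Re s\le1$. Hence $F(s)A(s)$ is holomorphic on that strip, the poles of $F$ at $\frac12$ and $1$ being cancelled, and it is $O(1+|s|)$ there. Moving the line in \eqref{E} to either edge and applying the Riemann--Lebesgue lemma proves the second assertion.

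For the first, let $s=\frac34+it$ with $t\ge0$. Then $A(s)$ is a positive constant times $\prod_{p>2}(1-u_p\cos(2t\log p))$, where
\[
u_p=\frac{2(p+1)}{(p+3)p^{3/2}}<0.26,\qquad\sum_{p>2}u_p<1 .
\]
So $A(s)$ is real, and $A(\frac34)\le A(s)\le9A(\frac34)$. We have
\begin{equation}\label{E1}
E(1)=\frac1\pi\int_0^\infty\frac{A(s)\,\Re F(s)}{(\frac9{16}+t^2)^2}\,dt .
\end{equation}
The functional equation of $\zeta$ and the duplication formula give
\[
\frac{F(s)}{\overline{F(s)}}=\frac{F(s)}{F(\frac32-s)}=2^{2it}\,\frac{\sin(\frac{3\pi}8-\frac{i\pi t}2)}{\sin(\frac{3\pi}8+\frac{i\pi t}2)}.
\]
We use the classical numerical facts that $\zeta(\frac12)<0$, that $\zeta(\frac12+iu)\ne0$ for $|u|\le14$, and that $|\zeta(\frac12+iu)|\ge\frac12$ for $|u|\le2$ (see \cite{Ed}). By continuity, for $0\le t\le7$,
\[
\arg(-F(s))=t\log2-\arctan\Big(\tan\frac\pi8\tanh\frac{\pi t}2\Big).
\]
Hence $\Re F(s)<0$ for $t\le\frac94$, and $\Re F(s)\le-0.76|F(s)|$ for $t\le1$.

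By the reflection formula,
\[
|\gamma(s)|^2=\sqrt\pi\,\frac{\cosh\pi t+2^{-1/2}}{(\cosh2\pi t)^{1/2}}\,\bigg|\frac{\Gamma(\frac14+it)}{\Gamma(\frac34+it)}\bigg| .
\]
Rademacher's inequality \cite{Ra} states that $|\Gamma(z+\frac12)/\Gamma(z)|\le|z|^{1/2}$ for $\Re z\ge\frac14$. Applied at $z=\frac14+it$, it shows that $|\gamma(s)|\ge1.1$ for $t\le1$. Applied at $z=\frac34+it$, it shows that $|\gamma(s)|\le1.14t^{-1/4}$ for $t\ge\frac94$. Also $|\zeta(\frac12+iu)|\le0.618u^{1/6}\log u$ for $u\ge3$ \cite{HPY}. Thus $|F(s)|\ge0.55$ for $t\le1$, and $|F(s)|\le0.8\log2t$ for $t\ge\frac94$. From \eqref{E1},
\begin{align*}
\frac{\pi E(1)}{A(\frac34)}&\le-0.76\cdot0.55\int_0^1\frac{dt}{(\frac9{16}+t^2)^2}+9\cdot0.8\int_{9/4}^\infty\frac{\log2t}{t^4}\,dt\\
&<-0.69+0.39<0 .
\end{align*}

\subsection{Proof of Theorem J3.}

The matrix $J^*J$ has $(4/\pi^2+o(1))N$ rows. Its trace is the number of coprime pairs $(m,n)$, which is asymptotic to
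\[
\frac{MN}4\prod_{p>2}\Big(1-\frac1p\Big)^2\Big(1+\frac2p\Big).
\]
Together with Theorem J1, this shows that the first two moments of the empirical distributions converge to the stated values. By \eqref{block} and the triangle inequality we have $\|J\|_6^6\ll N^4$, so their third moments are bounded. The distributions are therefore tight, and the first two moments pass to every limit point.

\end{document}
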